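\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Discontinuities of local times]{The size of the discontinuities of local times of Borel right Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisenbaum and Kaspi proved that the local times of a recurrent Borel right process are jointly continuous when an associated Gaussian process is continuous. We determine what happens at a point $a$ where the Gaussian process has an arbitrary upward oscillation $\beta$. The upper limit of $L^x_t$ as $x\to a$ is a nonrandom function of $L^a_t$, and we find the exact range of its possible values. In particular, it exceeds $L^a_t+\beta\sqrt{L^a_t}$ by at least $\beta^2/4$ and at most $\beta^2/2$, and both constants are optimal. Symmetric processes are extremal on one side, and processes that run around directed cycles on the other. No symmetry or duality is assumed.
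\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\Omega,\mathcal F,\mathcal F_t,X_t,\theta_t,P_x)$ be a Borel right process on $E$ with a local time $L^x$ at every point. We ask how large the discontinuities of $x\mapsto L^x_t$ are, and to what extent their size can be read from a Gaussian process.

Joint continuity of local times was characterized for L\'evy processes by Barlow and Hawkes \cite{BH,B}, and for strongly symmetric processes by Marcus and Rosen \cite{MR1,MR2}. For recurrent processes with a Borel right dual, Eisenbaum and Kaspi \cite{EK1} proved that a majorizing measure condition is sufficient, and conjectured that it is necessary. They later related local times to permanental processes \cite{EK2}. Through this relation, Marcus and Rosen obtained a sufficient condition without duality \cite{MR3}. They also gave conditions for permanental processes to be unbounded \cite{MR4}.

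Less has been published on the size of the discontinuities. In the symmetric case, Marcus and Rosen (\cite{MR1}, \cite[Chapter 9]{MR2}) bounded the upward jump at $a$, in the notation below, between $\beta\sqrt{L^a_t}$ and $\beta\sqrt{L^a_t}+\beta^2/4$. In \cite{MR5} they computed bounded discontinuities for some nonsymmetric permanental sequences built on a Markov chain of Kolmogorov. Here we find the optimal bounds for general processes.

We assume the following.
\begin{itemize}
\item[(A1)] Every point is regular for itself.
\item[(A2)] $P_x(T_y<\infty)=1$ for all $x,y\in E$, where $T_y$ is the hitting time of $y$.
\end{itemize}
These are the assumptions of \cite{EK1} without duality. Put $\tau^x_\ell=\inf\{t:L^x_t>\ell\}$. Fix a state $0$ and normalize the local times so that $E_0L^x_{\tau^0_1}=1$ for all $x$, as holds in \cite{EK1}. Set
\[
u_{T_x}(y,z)=E_yL^z_{T_x},\qquad d^2(x,y)=u_{T_y}(x,x).
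\]
Let $\phi$ be the centered Gaussian process with covariance $u_{T_0}(x,y)+u_{T_0}(y,x)$. We write $\PP$ and $\EE$ for $\phi$ and other auxiliary variables. Then $\EE(\phi_x-\phi_y)^2=2d^2(x,y)$; see Lemma \ref{cov}. Theorem 1.1 of \cite{EK1} gives joint continuity in the metric $d$ when every $d$-compact set $K$ carries a probability measure $\mu$ with
\begin{equation}\label{mm}
\lim_{\delta\to0}\sup_{x\in K}\int_0^\delta\sqrt{\ln\frac1{\mu(\{y:d(x,y)\le v\})}}\,dv=0 .
\end{equation}

Fix $a\in E$ and a countable set $S\subset E$. Let $B_r=\{a\}\cup\{x\in S:d(a,x)\le r\}$ and define
\[
\beta=\lim_{r\downarrow0}\EE\sup_{x\in B_r}(\phi_x-\phi_a)\in[0,\infty],
\qquad
\overline L_t=\lim_{r\downarrow0}\sup_{x\in B_r}L^x_t .
\]
By Gaussian concentration, $\beta$ is also the almost sure limit of $\sup_{B_r}(\phi-\phi_a)$. For $\ell>0$ and $\beta<\infty$, let $\Gamma(\ell,\beta)$ be the solution $\Gamma\ge\ell$ of
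\begin{equation}\label{Gamma}
\Gamma-\ell-\ell\ln(\Gamma/\ell)=\beta^2/2 .
\end{equation}

\begin{thm}\label{main}
There is a nonrandom function $F$ on $(0,\infty)$ such that, for every $x\in E$, $P_x$ almost surely,
\[
\overline L_t=F(L^a_t)\qquad\text{for all }t>T_a .
\]
If $\beta=\infty$, then $F\equiv\infty$. If $\beta<\infty$, then $F$ is continuous and
\begin{equation}\label{bounds}
\bigl(\sqrt\ell+\beta/2\bigr)^2\le F(\ell)\le\Gamma(\ell,\beta),\qquad \ell>0 .
\end{equation}
The first inequality is an equality when $u_{T_a}$ is symmetric on $S\times S$.
\end{thm}

The inequality $1+v+v^2/2\le e^v$, with $v=\beta/\sqrt\ell$, gives $\Gamma(\ell,\beta)\le\ell+\beta\sqrt\ell+\beta^2/2$. Hence, for $\beta<\infty$ and $t>T_a$,
\begin{equation}\label{simple}
\frac{\beta^2}4\le\overline L_t-L^a_t-\beta\sqrt{L^a_t}\le\frac{\beta^2}2 .
\end{equation}
Both curves in \eqref{bounds} are attained, and so is every value between them.

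\begin{thm}\label{sharp}
Let $0<\beta<\infty$ and $0\le\beta'\le\beta$. There are a Feller process on a countable compact space $E$, satisfying \emph{(A1)} and \emph{(A2)}, and a point $a$ for which, with $S=E$, the Gaussian oscillation is $\beta$ and
\[
F(\ell)=\max\bigl\{(\sqrt\ell+\beta/2)^2,\ \Gamma(\ell,\beta')\bigr\}\qquad\text{for all }\ell>0 .
\]
\end{thm}

Since $\Gamma(0+,\beta)=\beta^2/2$, neither constant in \eqref{simple} can be improved. Thus $\beta$ determines the jump of the local time in the symmetric case, but not in general. It always determines whether the jump is zero, finite or infinite. This qualitative part of Theorem \ref{main} contains the necessity conjectured in \cite{EK1}.

\begin{thm}\label{nec}
If no probability measure on the $d$-compact set $K$ satisfies \eqref{mm}, then the local times have no jointly continuous version on $K\times[0,\infty)$, under any $P_x$.
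\end{thm}

\begin{remark}
Our results concern the upper limit. A natural guess is that the lower limit lies between $(\sqrt\ell-\beta/2)_+^2$ and the root of \eqref{Gamma} in $(0,\ell]$. We have not proved this. The expansions used below have alternating signs for lower limits.
\end{remark}

The two bounds in \eqref{bounds} come from the two sides of one determinant inequality, proved in Section \ref{s2}. Section \ref{s3} treats the lower bound. There we expand a Laplace transform in principal minors, an idea taken from Royen's proof of the Gaussian correlation inequality \cite{R}. Section \ref{s4} treats the upper bound, using the decomposition into normal cones that underlies the Wills functional; see Vitale \cite{V}. The three theorems are deduced in Section \ref{s5}.

\section{Notation and preliminary results}\label{s2}

Let $V\subset E$ be finite. For $y\in\R^V$, $\max y$ is the largest coordinate and $\|y\|$ the supremum norm. For $I\subset V$ we write $z^I=\prod_{x\in I}z_x$ and $\partial_I=\prod_{x\in I}\partial_x$. A subscript $I$ on a matrix denotes the principal submatrix. We put $Z=\operatorname{diag}(z)$, and $J=\one\one^T$ is the matrix of ones. Empty determinants equal $1$.

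Changing time by the inverse of $\sum_{x\in V}L^x$ turns $X$ into an irreducible Markov chain on $V$, whose occupation times are the $L^x$; see \cite[Chapter V]{BG}. Let $-A$ be its generator and $c_{xy}=-A_{xy}$, $x\ne y$, its jump rates. Its invariant measure $\pi$ satisfies $E_xL^y_{\tau^x_1}=\pi_y/\pi_x$. When $0\in V$, our normalization makes $\pi$ constant. Hence $E_xL^y_{\tau^x_1}=1$ for all $x,y\in E$, and $\pi$ is constant for every $V$.

Both the rows and the columns of $A$ therefore sum to zero. As $A$ has rank $|V|-1$, its adjugate is a multiple of $J$, so
\[
\omega=\det A_{V\setminus\{x\}}>0
\]
does not depend on $x$. The matrix $G^x=(u_{T_x}(y,z))_{y,z\in V}$ vanishes on row and column $x$, and is the inverse of $A_{V\setminus\{x\}}$ on the remaining indices. The next lemma is essentially in \cite{EK1}; we check that it needs no duality.

\begin{lemma}\label{cov}
The process $\phi$ exists. For each $x$, the process $\phi-\phi_x$ has covariance $u_{T_x}(y,z)+u_{T_x}(z,y)$, which is nondegenerate on finite subsets of $E\setminus\{x\}$.
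\end{lemma}

\begin{proof}
Take $V$ containing $0$ and $x$. Let $\nu\in\R^V$ be nonzero with sum zero, and put $f=G^x\nu$. Then $Af=\nu$ off $x$, and also at $x$, since both sides have sum zero. Hence $G^x\nu-G^0\nu$ is constant, and
\[
\nu^TG^0\nu=\nu^TG^x\nu=f^TAf=\tfrac12\sum_{y\ne z}c_{yz}(f_y-f_z)^2>0 .
\]
All the assertions follow.
\end{proof}

From now on $a\in V$, and $r>0$ satisfies $d(a,x)\le r$ for all $x\in V$. We replace $\phi$ by $\phi-\phi_a$ and denote its covariance matrix on $V$ by $\Sigma$. The entries of $\Sigma$ lie in $[0,2r^2]$. For $x\in I\subset V$ set
\[
D_I=\det (G^x)_{I\setminus\{x\}},\qquad
\Delta_I=\det\bigl(G^x+(G^x)^T\bigr)_{I\setminus\{x\}} .
\]
Then, for every real $\kappa$,
\begin{equation}\label{minors}
D_I=\omega^{-1}\det A_{V\setminus I},\qquad
\det(\Sigma+\kappa J)_I=\det\Sigma_I+\kappa\Delta_I .
\end{equation}
The first formula is Jacobi's identity for the minors of an inverse. For the second, subtract row and column $x$ from the others; $\kappa$ then appears only in the entry $(x,x)$, whose cofactor is $\Delta_I$. In particular, $D_I$ and $\Delta_I$ do not depend on $x$.

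\begin{lemma}\label{det}
If $|I|=k\ge1$, then
\begin{equation}\label{key}
2^{1-k}\Delta_I\le D_I\le\Delta_I/k .
\end{equation}
The first inequality is an equality if $G^a$ is symmetric. If $a\notin I$, then also $D_{I\cup\{a\}}\le r^2D_I$.
\end{lemma}

\begin{proof}
Write $(G^x)_{I\setminus\{x\}}=H+N$, with $H$ symmetric positive definite and $N$ antisymmetric. The eigenvalues of $H^{-1/2}NH^{-1/2}$ are zero or come in conjugate imaginary pairs, so $\det(H+N)\ge\det H$. This is the first inequality. It is the Ostrowski--Taussky inequality, used for permanental densities in \cite{DA}. If $G^a$ is symmetric, so is $A$, and then $N=0$.

For the second inequality, let $A$ and $\omega$ refer to the chain on $I$. Then
\[
D_I=\omega^{-1},\qquad \Delta_I=\omega^{-2}\det(A+A^T)_{I\setminus\{x\}} .
\]
The matrix $A+A^T$ is the Laplacian with conductances $c_{yz}+c_{zy}$. By the matrix-tree theorem, the last determinant is the sum of $\prod c_{yz}$ over all spanning trees of $I$ and all orientations of their edges. By the directed matrix-tree theorem, the trees oriented toward a given root contribute $\omega$. Different roots give different oriented trees. The determinant is therefore at least $k\omega$.

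Finally, \eqref{minors} and Cramer's rule give
\[
D_{I\cup\{a\}}/D_I=\bigl((A_{V\setminus I})^{-1}\bigr)_{aa}=E_aL^a_{T_I}\le r^2,
\]
where $T_I$ is the hitting time of $I$.
\end{proof}

Under $P_a$, the process $Y_\ell=(L^x_{\tau^a_\ell})_x$ has stationary independent increments, and $Y_\ell(a)=\ell$. Introduce the polynomials
\begin{align*}
Q(z)&=\omega^{-1}\det(A+Z)=\sum_{\emptyset\ne I\subset V}D_Iz^I,\\
Q_a(z)&=\omega^{-1}\det(A+Z)_{V\setminus\{a\}}=\sum_{I\subset V\setminus\{a\}}D_{I\cup\{a\}}z^I .
\end{align*}
The following facts are familiar from the theory of permanental processes and Markov loops \cite{EK2,LJ}.

\begin{lemma}\label{lap}
For $z\in(0,\infty)^V$, we have $E_ae^{-z\cdot Y_\ell}=e^{-\ell Q(z)/Q_a(z)}$. Moreover, $1/Q$ is the Laplace transform of a measure on $\R_+^V$.
\end{lemma}

\begin{proof}
Write $L_t=(L^x_t)_{x\in V}$. For $x\in U\subset V$, the Feynman--Kac formula and Cramer's rule give
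\[
E_x\int_0^{T_{V\setminus U}}e^{-z\cdot L_t}\,dL^x_t=\frac{\det(A+Z)_{U\setminus\{x\}}}{\det(A+Z)_U}.
\]
For $U=V$ and $x=a$, this says that $\int_0^\infty E_ae^{-z\cdot Y_\ell}d\ell=Q_a/Q$. The integrand is exponential in $\ell$, which proves the first claim. Removing the points of $V$ one at a time expresses $1/\det(A+Z)$ as a product of Laplace transforms.
\end{proof}

We say that finite sets $V_n\ni a$ \emph{shrink with limit $\beta$} if $d(a,\cdot)\le r_n$ on $V_n$, with $0<r_n\to0$, and $\EE\max_{V_n}\phi\to\beta$. Let $\phi'$ be an independent copy of $\phi$.

\begin{lemma}\label{gauss}
If $V_n$ shrink with limit $\beta$, then $\max_{V_n}\phi\to\beta$ in probability. If $\beta<\infty$, then $M_n=\max_{V_n}(\phi^2+\phi'^2)^{1/2}\to\beta$ in probability, and $\limsup_n\EE e^{pM_n^2}<\infty$ for every $p$.
\end{lemma}

\begin{proof}
By Gaussian concentration \cite{LT}, $\max_{V_n}\phi$ deviates from its mean by more than $t$ with probability at most $2\exp(-t^2/(4r_n^2))$. For each $N\ge3$,
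\[
\max_{V_n}\phi\le M_n\le\frac1{\cos(\pi/N)}\max_{j\le N}\max_{V_n}\Bigl(\phi\cos\frac{2\pi j}N+\phi'\sin\frac{2\pi j}N\Bigr),
\]
and each of the $N$ processes on the right has the law of $\phi$. The claims follow, since $N$ is arbitrary.
\end{proof}

For $m>0$ let
\[
\Theta_V(m)=\int_0^\infty1\{\textstyle\max_VY_\ell\le m\}\,d\ell\le m .
\]
The next estimate, in the spirit of Aldous's concentration theorem for cover times \cite{Al}, will show that $F$ is nonrandom.

\begin{lemma}\label{var}
Under $P_a$, the variance of $\Theta_V(m)$ is at most $2r^2m$.
\end{lemma}

\begin{proof}
We may assume that $X$ is the chain on $V$. Put
\begin{align*}
\Theta_t&=\int_0^t1\{\max L_s\le m\}\,dL^a_s,\\
\Phi_x(y)&=E_x\int_0^\infty1\{\max(y+L_s)\le m\}\,dL^a_s .
\end{align*}
Then $\Theta_V(m)=\Theta_\infty$ has mean $b=\Phi_a(0)\le m$. Each $\Phi_x$ is nonincreasing, so the strong Markov property at $T_x$ gives
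\[
\Phi_a(y)\le E_aL^a_{T_x}+\Phi_x(y)\le r^2+\Phi_x(y).
\]
The process $\Phi_a(L_t)$ is nonincreasing, left continuous and eventually zero. For $0<v<b$, the stopping time $\sigma(v)=\inf\{t:\Phi_a(L_t)\le v\}$ is thus finite, and $\Phi_a(L_{\sigma(v)})\ge v$. It follows that
\[
E_a\Theta_{\sigma(v)}=b-E_a\Phi_{X_{\sigma(v)}}(L_{\sigma(v)})\le b-v+r^2 .
\]
Since $d\Theta_t$ is carried by $\{X_t=a\}$, the Markov property yields
\[
E_a\Theta_\infty^2=2E_a\int_0^\infty\Phi_a(L_t)\,d\Theta_t
=2\int_0^bE_a\Theta_{\sigma(v)}\,dv\le b^2+2r^2b .\qedhere
\]
\end{proof}

\section{The lower bound}\label{s3}

We write $\hat\pi$ for the Laplace transform of a measure $\pi$ on $\R_+^V$.

\begin{lemma}\label{orth}
Let $\pi_1,\pi_2,\pi_3$ be measures on $\R_+^V$ with finite Laplace transforms on $(0,\infty)^V$. Suppose that $\hat\pi_1-\hat\pi_2=R\hat\pi_3$, where $R=\sum_IR_Iz^I$ and all $R_I\ge0$. Then $\pi_1([0,y])\ge\pi_2([0,y])$ for every $y\in\R_+^V$.
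\end{lemma}

\begin{proof}
The function $y\mapsto\pi_i([0,y])$ has Laplace transform $\hat\pi_i/z^V$. Also, $z^I/z^V$ is the transform of Lebesgue measure on $\{0\}^I\times\R_+^{V\setminus I}$. Hence $R\hat\pi_3/z^V$ is the transform of a nonnegative measure. By uniqueness of Laplace transforms, the inequality holds for almost every $y$. By right continuity it holds for all $y$.
\end{proof}

\begin{prop}\label{lower}
Let $\Xi_\ell=(\sqrt\ell+\phi/2)^2+(\phi'/2)^2$. For every $m>0$,
\[
E_a\Theta_V(m)\le r^2+\int_0^\infty\PP\bigl(\max_V\Xi_\ell\le m\bigr)\,d\ell .
\]
If $G^a$ is symmetric, then $E_a\Theta_V(m)$ is at least the integral on the right.
\end{prop}

\begin{proof}
Put $B=\mathrm{Id}+\Sigma Z/2$. A Gaussian integration gives
\[
\EE e^{-z\cdot\Xi_\ell}=(\det B)^{-1}\exp\bigl(-\ell\,\one^TZB^{-1}\one\bigr).
\]
The measure $\int_0^\infty\PP(\Xi_\ell\in\cdot)\,d\ell$ therefore has Laplace transform $1/Q^\circ$, where
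\[
Q^\circ(z)=(\det B)\,\one^TZB^{-1}\one
=\frac{\partial}{\partial\kappa}\det(B+\kappa JZ)
=\sum_{I\ne\emptyset}2^{1-|I|}\Delta_Iz^I .
\]
The last equality follows by expanding in principal minors and using \eqref{minors}. By Lemma \ref{lap}, the measure $\int_0^\infty P_a(Y_\ell\in\cdot)\,d\ell$ has transform $Q_a/Q$, and $1/Q$ is the transform of a measure. So is $1/(QQ^\circ)$. Now
\[
\frac1{Q^\circ}-\frac1Q=\frac{Q-Q^\circ}{QQ^\circ},
\qquad
\Bigl(r^2+\frac1Q\Bigr)-\frac{Q_a}Q=\frac{1+r^2Q-Q_a}Q .
\]
Both numerators have nonnegative coefficients by Lemma \ref{det}. The constant $r^2$ is the transform of a mass $r^2$ at the origin. Two applications of Lemma \ref{orth}, with $y=m\one$, prove the first claim.

If $G^a$ is symmetric, then $Q=Q^\circ$. We apply Lemma \ref{orth} to $Q_a/Q-1/Q=(Q_a-1)/Q$.
\end{proof}

\section{The upper bound}\label{s4}

Let $h(y)=e^{\max y}$. We call a smooth function on $\R^V$ a \emph{test function} if it and each of its partial derivatives are bounded in absolute value by constant multiples of $h$.

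\begin{lemma}\label{test}
Let $\pi_1,\pi_2$ be signed measures on $\R_+^V$ whose total variations integrate $h$. If $R_1\hat\pi_1=R_2\hat\pi_2$ for polynomials $R_1,R_2$, then every test function $f$ satisfies
\[
\int R_1(-\partial)f\,d\pi_1=\int R_2(-\partial)f\,d\pi_2 .
\]
\end{lemma}

\begin{proof}
For $f(y)=e^{-z\cdot y}$ this is the hypothesis. It extends to imaginary $z$ by analyticity and continuity, and then to smooth functions of compact support by Fourier inversion. A smooth cutoff and dominated convergence finish the proof.
\end{proof}

\begin{prop}\label{upper}
If $V_n$ shrink with limit $\beta<\infty$, then, for $\ell>0$ and $0<\lambda<1$,
\[
\limsup_{n\to\infty}\ \ln E_a\exp\bigl(\max_{V_n}Y_\ell\bigr)
\le\frac{\beta^2}{2\lambda}+\frac\ell\lambda\ln\frac1{1-\lambda}.
\]
\end{prop}

\begin{proof}
We replace $h$ by a randomized version $\chi$ whose mean grows at a controlled rate along $Y$. Fix $0<\varepsilon<\lambda/4$. We take $n$ large and usually omit it from the notation. Terms $o(1)$ refer to $n\to\infty$ and are uniform in $y\in\R^V$.

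\medskip
\emph{Step 1. The test function.}
Let $\phi,\phi',\phi''$ be copies of $\phi$, let $g,g',g''$ be standard normal, and let $s$ be uniform on $[\varepsilon,2\varepsilon]$, all independent. Define random vectors in $\R^V$ by
\[
\zeta=\frac{(\phi+\sqrt\varepsilon g)^2+(\phi'+\sqrt\varepsilon g')^2}{2\lambda},
\qquad \gamma=\phi''+rg'',\qquad \xi=\zeta+s\gamma,
\]
and put
\[
f(y)=\EE h(y+s\gamma),\qquad \chi(y)=\EE h(y+\xi)=\EE f(y+\zeta).
\]
With $\rho=(g^2+g'^2)^{1/2}$ we have
\[
\|\zeta\|\le\frac{(M_n+\sqrt\varepsilon\rho)^2}{2\lambda}\le\frac{M_n^2+\varepsilon\rho^2}\lambda .
\]
Moreover, $\|\phi''\|$ is stochastically smaller than $M_n$. By Lemma \ref{gauss} and the choice of $\varepsilon$, for every $p$,
\begin{equation}\label{mom}
\limsup_n\EE e^{2\|\xi\|}<\infty,\qquad \limsup_n\EE e^{p\|\gamma\|}<\infty .
\end{equation}
The same lemma and uniform integrability give
\begin{equation}\label{start}
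\limsup_n\chi(0)\le C_\varepsilon:=\EE\exp\Bigl(\frac{(\beta+\sqrt\varepsilon\rho)^2}{2\lambda}+2\varepsilon\beta\Bigr).
\end{equation}
Note that $C_\varepsilon\to e^{\beta^2/(2\lambda)}$ as $\varepsilon\to0$. Since $h$ is convex and increasing, $\chi\ge h$.

The covariance $\Sigma'=\Sigma+r^2J$ of $\gamma$ is nondegenerate, with entries in $[0,3r^2]$. Given $s$, let $p_s$ be the density of $s\gamma$. Differentiating $p_s$ under the integral and using $h(y+v)\le h(y)e^{\|v\|}$, we see that $f$ and $\chi$ are test functions.

For $I\ne\emptyset$ let $\mathcal C_I=\{v:v_x=\max v\text{ for all }x\in I\}$. Equip it with the coordinates $m=\max v$ and $(v_x)_{x\notin I}$, and with the measure $\sigma_I(dv)=e^m\,dm\prod_{x\notin I}dv_x$. Differentiating $\chi(y)=\int_\R e^m\,\PP(\max(y+\xi)>m)\,dm$ gives
\begin{equation}\label{w}
w_I(y):=(-1)^{|I|-1}\partial_I\chi(y)=\EE\int p_s(v-y-\zeta)\,\sigma_I(dv)\ge0 .
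\end{equation}
For $k\ge1$ and $q>0$ set
\[
W_k=\frac1{\chi(y)}\sum_{|I|=k}\Delta_Iw_I(y),\qquad
\mathcal W(q)=\sum_{k\ge1}W_k\frac{q^{k-1}}{(k-1)!}.
\]

\medskip
\emph{Step 2. A first bound on $\mathcal W$.}
The Laplace transform of $\zeta$ is $1/\det(\mathrm{Id}+(\Sigma+\varepsilon J)Z/\lambda)$. Apply Lemma \ref{test} to the law of $\zeta$, the unit mass at the origin and the function $f(y+\cdot)$. We obtain
\[
\chi(y)-\sum_{I\ne\emptyset}\lambda^{-|I|}\det(\Sigma+\varepsilon J)_I\,w_I(y)=f(y)\ge0 .
\]
By \eqref{minors}, $\det(\Sigma+\varepsilon J)_I\ge\varepsilon\Delta_I$. Hence $W_k\le\lambda^k/\varepsilon$, and
\begin{equation}\label{crude}
\mathcal W(q)\le(\lambda/\varepsilon)\,e^{\lambda q}\qquad\text{for all $y$ and $q$.}
\end{equation}
The next two steps remove the factor $\lambda/\varepsilon$. They show that $\mathcal W$ is nearly a moment generating function, to which Jensen's inequality applies.

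\medskip
\emph{Step 3. A representation of $\mathcal W$.}
For $v'\in\R^V$, let $\mu_q(v')$ be the unique probability vector $\mu$ maximizing the strictly concave function $\mu\cdot v'-\frac q2\mu^T\Sigma'\mu$. It is characterized by the condition that $v'-q\Sigma'\mu$ attains its maximum at every point of the support of $\mu$. Consequently,
\[
(v,\mu)\longmapsto v'=v+q\Sigma'\mu
\]
is a bijection from the disjoint union of the sets $\mathcal C_I\times\{\mu:\operatorname{supp}\mu=I\}$ onto $\R^V$.

This map is affine on each piece. To compute its Jacobian, let $|I|=k$, choose $x\in I$, and parametrize $\mu$ by $(\mu_{x'})_{x'\in I\setminus\{x\}}$. These parameters fill a simplex of volume $1/(k-1)!$. The differences $v'_{x'}-v'_x$, $x'\in I\setminus\{x\}$, depend only on $\mu$. Their derivative is $q$ times the covariance matrix of the $\phi_{x'}-\phi_x$. For fixed $\mu$, the remaining coordinates $v'_x$ and $(v'_{x'})_{x'\notin I}$ are translates of the coordinates of $\mathcal C_I$. The Jacobian is therefore $q^{k-1}\Delta_I$. For measurable $\varphi\ge0$ we get
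\[
\sum_{I\ne\emptyset}\frac{q^{|I|-1}\Delta_I}{(|I|-1)!}\int\varphi\,d\sigma_I
=\int_{\R^V}(\varphi h)\bigl(v'-q\Sigma'\mu_q(v')\bigr)\,dv' .
\]
Take $\varphi=p_s(\cdot-y-\zeta)$ and use \eqref{w} and the explicit form of the Gaussian density. Writing $\mu_q=\mu_q(y+\xi)$, we find
\[
\chi(y)\mathcal W(q)=\EE\Bigl[h(y+\xi-q\Sigma'\mu_q)\exp\Bigl(\frac qs\,\mu_q\cdot\gamma-\frac{q^2}{2s^2}\,\mu_q^T\Sigma'\mu_q\Bigr)\Bigr].
\]
Let $\alpha_q=\mu_q\cdot\gamma/s$. Let $\tilde\EE$ be the expectation under the probability with density $h(y+\xi)/\chi(y)$ with respect to $\PP$. This density is at most $e^{\|\xi\|}$. Since the entries of $\Sigma'$ lie in $[0,3r^2]$, for fixed $q$ we have
\begin{equation}\label{rep}
\mathcal W(q)=(1+o(1))\,\tilde\EE e^{q\alpha_q}.
\end{equation}

\medskip
\emph{Step 4. Removing the constant.}
Fix $q>0$ and an integer $N\ge1$, and put $\delta=3Nqr^2$. Let $H(t)=\max(y+\zeta+t\gamma)$. By the characterization in Step 3, both $\mu_q$ and $\mu_{Nq}$ are carried by the points $x$ with $y_x+\xi_x\ge H(s)-\delta$. For any two such points $x,x'$,
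\[
H(s+r)\ge H(s)-\delta+r\gamma_x,\qquad H(s-r)\ge H(s)-\delta-r\gamma_{x'} .
\]
Adding these and using $s\ge\varepsilon$ gives
\[
r\varepsilon\,|\alpha_q-\alpha_{Nq}|\le H(s+r)+H(s-r)-2H(s)+2\delta .
\]
The function $H$ is independent of $s$ and has Lipschitz constant at most $\|\gamma\|$. With $H_1(t)=H(t)-H(t-r)$,
\begin{align*}
\int_\varepsilon^{2\varepsilon}\bigl(H(t+r)+H(t-r)-2H(t)\bigr)\,dt
&=\int_{2\varepsilon}^{2\varepsilon+r}H_1-\int_\varepsilon^{\varepsilon+r}H_1\\
&\le2r^2\|\gamma\| .
\end{align*}
It follows that
\[
\EE|\alpha_q-\alpha_{Nq}|\le2r\varepsilon^{-2}\EE\|\gamma\|+6Nqr\varepsilon^{-1}=o(1).
\]
Both $|\alpha_q|$ and $|\alpha_{Nq}|$ are at most $\|\gamma\|/\varepsilon$. By \eqref{mom}, $e^{q\alpha_q}-e^{q\alpha_{Nq}}$ therefore tends to zero in $L^2(\PP)$, uniformly in $y$. The density of $\tilde\EE$ is bounded in $L^2(\PP)$, again by \eqref{mom}. Jensen's inequality, \eqref{rep} and \eqref{crude} now give
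\begin{align*}
\tilde\EE e^{q\alpha_q}=\tilde\EE e^{q\alpha_{Nq}}+o(1)
&\le\bigl(\tilde\EE e^{Nq\alpha_{Nq}}\bigr)^{1/N}+o(1)\\
&\le(\lambda/\varepsilon)^{1/N}e^{\lambda q}+o(1).
\end{align*}
Using \eqref{rep} once more and letting $N\to\infty$, we conclude that
\begin{equation}\label{fine}
\limsup_n\,\sup_y\mathcal W(q)\le e^{\lambda q}.
\end{equation}

\medskip
\emph{Step 5. Growth along $Y$.}
Let $b_n=\sup_y\sum_kW_k/k$. Observe that
\[
\sum_k\frac{W_k}k=\int_0^1\!\int_0^\infty e^{-q}\,\mathcal W(tq)\,dq\,dt .
\]
By \eqref{fine}, and Fatou's lemma with the domination \eqref{crude},
\begin{equation}\label{rate}
\limsup_nb_n\le\int_0^1\frac{dt}{1-\lambda t}=\frac1\lambda\ln\frac1{1-\lambda}.
\end{equation}
The second inequality of \eqref{key} gives
\[
-Q(-\partial)\chi=\sum_{I\ne\emptyset}D_Iw_I\le b_n\chi .
\]
Put $\chi_a=Q_a(-\partial)\chi=\chi-\sum_{\emptyset\ne I\subset V\setminus\{a\}}D_{I\cup\{a\}}w_I$. By the last part of Lemma \ref{det},
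\[
(1-r^2b_n)\chi\le\chi_a\le\chi .
\]
Each coordinate $Y_\ell(x)$ has Laplace exponent $z/(1+d^2(a,x)z)$ by Lemma \ref{lap}, so $E_ah(Y_\ell)<\infty$ when $r<1$. We may thus apply Lemma \ref{test} to the identity
\[
Q_a\,(e^{-\ell Q/Q_a}-1)=-Q\int_0^\ell e^{-tQ/Q_a}\,dt .
\]
It yields
\begin{align*}
E_a\chi_a(Y_\ell)&=\chi_a(0)-\int_0^\ell E_a[Q(-\partial)\chi](Y_t)\,dt\\
&\le\chi(0)+\frac{b_n}{1-r^2b_n}\int_0^\ell E_a\chi_a(Y_t)\,dt .
\end{align*}
By Gronwall's lemma and $h\le\chi$,
\[
E_ah(Y_\ell)\le\frac{\chi(0)}{1-r^2b_n}\exp\Bigl(\frac{b_n\ell}{1-r^2b_n}\Bigr).
\]
Let $n\to\infty$, using \eqref{start} and \eqref{rate}, and then let $\varepsilon\to0$.
\end{proof}

\section{The oscillation of the local times}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Construction of $F$.}
We first work under $P_a$. Put $\overline Y_\ell=\lim_{r\downarrow0}\sup_{B_r}Y_\ell$. Since $B_{1/n}$ is countable, we can choose finite sets $V_n$, with $a\in V_n\subset B_{1/n}$, so large that they shrink with limit $\beta$ and, by the Borel--Cantelli lemma,
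\begin{equation}\label{approx}
\max_{V_n}Y_\ell\to\overline Y_\ell\quad\text{a.s. in $[0,\infty]$, for every rational }\ell>0 .
\end{equation}
Pass to a subsequence along which $E_a\Theta_{V_n}(m)$ has a limit $\vartheta(m)$ for every rational $m>0$. The variances are summable by Lemma \ref{var}, so $\Theta_{V_n}(m)\to\vartheta(m)$ a.s.

Use \eqref{approx} at a rational point between $\ell$ and $\vartheta(m)$. By monotonicity we find that, almost surely, for all $\ell>0$ and rational $m$,
\[
\ell<\vartheta(m)\ \Rightarrow\ \overline Y_\ell\le m,\qquad
\ell>\vartheta(m)\ \Rightarrow\ \overline Y_\ell\ge m .
\]
Define the nondecreasing function $F(\ell)=\inf\{m\in\mathbb Q,\ m>0:\vartheta(m)>\ell\}$. It satisfies $F(\ell)\ge\ell$. The preceding implications and \eqref{approx} show that, almost surely, for all $\ell>0$,
\begin{equation}\label{sand}
F(\ell-)\le\liminf_n\max_{V_n}Y_\ell\le\overline Y_\ell\le F(\ell).
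\end{equation}

\medskip
\emph{Step 2. Continuity of $F$.}
Let $0<\ell'<\ell$, and let $x_n$ be the first maximizer of $Y_\ell$ in a fixed ordering of $V_n$. On $V_n$, the process $Y$ is an integrable L\'evy process, so $E_a(Y_{\ell'}\mid Y_\ell)=(\ell'/\ell)Y_\ell$. Hence the ratio $Y_{\ell'}(x_n)/Y_\ell(x_n)$, which lies in $[0,1]$, has mean $\ell'/\ell$. If $F(\ell')<\infty$, its upper limit is at most $F(\ell')/F(\ell-)$, by \eqref{sand}. Fatou's lemma gives
\[
F(\ell-)\le(\ell/\ell')F(\ell').
\]
So $F$ is either identically infinite, or finite and continuous. In both cases \eqref{sand} shows that, almost surely, $\overline Y_\ell=F(\ell)$ for all $\ell>0$. If $L^a_t=\ell>0$, then $\tau^a_{\ell'}\le t\le\tau^a_\ell$ for all $\ell'<\ell$. Thus $\overline L_t=F(L^a_t)$ for all $t>0$, $P_a$ almost surely.

\medskip
\emph{Step 3. Other starting points.}
Let $x\ne a$. The strong Markov property at $T_a$ gives $\overline L_t\ge F(L^a_t)$ for all $t>T_a$, $P_x$ almost surely. For the reverse inequality, fix $\delta>0$. Under $P_a$ the variable $L^a_{T_x}$ is exponential, so $\{L^a_{T_x}\le\delta\}$ has positive probability. On this event, almost surely, for all $t$,
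\[
\overline L_t\circ\theta_{T_x}\le\overline L_{T_x+t}\le F(\delta+L^a_t\circ\theta_{T_x}).
\]
The shifted process has law $P_x$ and is independent of the event. Hence $\overline L_t\le F(\delta+L^a_t)$ for all $t$, $P_x$ almost surely. Let $\delta\to0$.

\medskip
\emph{Step 4. The bounds.}
Since $\max_{V_n}\phi\ge\phi_a=0$, we have
\[
\bigl(\sqrt\ell+\tfrac12\max_{V_n}\phi\bigr)^2\le\max_{V_n}\Xi_\ell\le\bigl(\sqrt\ell+\tfrac12M_n\bigr)^2 .
\]
Proposition \ref{lower} and Lemma \ref{gauss} give $\vartheta(m)\le(\sqrt m-\beta/2)_+^2$, with equality in the symmetric case. This proves the lower bound, its case of equality, and the assertion for $\beta=\infty$.

If $\beta<\infty$, then \eqref{sand}, Fatou's lemma and Proposition \ref{upper} give
\[
F(\ell)\le\frac1\lambda\Bigl(\frac{\beta^2}2+\ell\ln\frac1{1-\lambda}\Bigr),\qquad0<\lambda<1 .
\]
For $\beta>0$, take $\lambda=1-\ell/\Gamma(\ell,\beta)$. By \eqref{Gamma}, the right-hand side is then $\Gamma(\ell,\beta)$. For $\beta=0$, let $\lambda\to0$.
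\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1. A family of chains.}
Take integers $k_i\ge1$ and positive numbers $c_i\to\infty$, and put $m_i=2^{-i}/k_i$. Let $E$ be the one-point compactification of $\{x_{i,j}:i\ge1,\ 1\le j\le k_i\}$. Call the added point $0$, and take $a=0$.

An excursion of type $i$ visits $x_{i,1},\dots,x_{i,k_i}$ in this order and returns to $0$. Its holding times are independent and exponential with mean $m_i/c_i$. Let $L^0$ be the time spent at $0$, and insert excursions of type $i$ at Poisson rate $c_i$ in this clock. Their total duration per unit of $L^0$ has mean $\sum_ik_im_i=1$. Each type occurs finitely often in bounded time, so we obtain a right continuous Markov process. For $k_i\equiv1$ it is Kolmogorov's chain; see \cite{MR5}.

Since $E_xT_0\to0$ as $x\to0$, the resolvent preserves continuous functions. The process is therefore Feller, and it satisfies (A1) and (A2). The normalized local time at $x_{i,j}$ is the occupation time divided by $m_i$. Thus
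\[
u_{T_0}(x_{i,j},x_{i',j'})=c_i^{-1}\,1\{i=i',\ j\le j'\}.
\]
In particular $d^2(0,x_{i,j})=1/c_i$, and we may write $\phi_{x_{i,j}}=(g_i+g_{i,j})/\sqrt{c_i}$ with independent standard normal variables.

\medskip
\emph{Step 2. Choice of the parameters.}
For $n\ge1$ put
\begin{align*}
k_{2n-1}&=1,& c_{2n-1}&=4\beta^{-2}\ln(n+1),\\
k_{2n}&=\lceil e^{n\beta'^2/2}\rceil,& c_{2n}&=n .
\end{align*}
Let $S_1$ and $S_2$ be the sets of points of odd and even type. By Gaussian tail estimates and the Borel--Cantelli lemmas, the upper limit of $\phi$ at $0$ is $\beta$ along $S_1$ and $\beta'$ along $S_2$. Along $E$ it is $\beta$.

Let $F_1,F_2$ be the functions given by Theorem \ref{main} for $S_1,S_2$, so that $F=\max(F_1,F_2)$. As $u_{T_0}$ is symmetric on $S_1\times S_1$, we have $F_1(\ell)=(\sqrt\ell+\beta/2)^2$. Also $\ell\le F_2(\ell)\le\Gamma(\ell,\beta')$.

It remains to show that $F_2(\ell)\ge m$ whenever $\ell<m<\Gamma(\ell,\beta')$. Choose $\ell'\in(0,\ell)$ such that
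\[
\eta:=m-\ell'-\ell'\ln(m/\ell')<\beta'^2/2 .
\]
With probability tending to one, at least $n\ell'$ excursions of type $2n$ occur before $\tau^0_\ell$. Given their number, the variables $nY_\ell(x_{2n,j})$ are independent sums of that many standard exponentials. By Cram\'er's theorem, each then exceeds $nm$ with probability at least $e^{-n\eta+o(n)}$. Since $k_{2n}e^{-n\eta}$ grows exponentially, one of them does so with probability tending to one. Hence $F_2(\ell)\ge m$.
\end{proof}

\begin{remark}
In Sections \ref{s2}--\ref{s4} the sets $V_n$ need not come from one process. They may be the state spaces of different finite irreducible chains. If they shrink with limit $\beta<\infty$, then for every $\delta>0$, with probability tending to one,
\[
(\sqrt\ell+\beta/2)^2-\delta\le\max_{V_n}Y_\ell\le\Gamma(\ell,\beta)+\delta .
\]
The lower bound follows from Proposition \ref{lower} and Lemma \ref{var}. For the upper bound, multiply all local times by a large constant and apply Proposition \ref{upper} and Markov's inequality. Among reversible chains, the case of the planar torus is treated by Abe \cite{Ab}. For general reversible chains, the upper bound $(\sqrt\ell+\beta/2)^2$ also follows from Zhai's stochastic domination \cite{Z}.
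\end{remark}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $S$ be countable and dense in $K$, and suppose that a jointly continuous version exists under $P_x$. For each $a\in K$, we then have $\overline L_t=L^a_t$ for all $t$, almost surely. By Theorem \ref{main}, $\beta=0$ at every $a\in K$. Since $-\phi$ has the law of $\phi$, the process $\phi$ is almost surely continuous along $S$ at each fixed point of $K$.

By the theorem of It\^o and Nisio \cite{IN}, the oscillation of $\phi$ almost surely equals a nonrandom function, at all points simultaneously. This function vanishes, so $\phi$ has a continuous version on $K$. Talagrand's majorizing measure theorem \cite[Chapter 12]{LT} then provides a probability measure satisfying \eqref{mm}.
\end{proof}

\end{document}
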